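# Lie applicable surfaces: umbilics, spheres and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pember characterised Lie applicable surfaces by Demoulin's equation, assuming that there are no umbilics and that the quadratic differential has constant signature. We extend the characterisation across umbilics and changes of signature, and to hypersurfaces. We then determine all possible indices of isolated umbilics. The Loewner and Carathéodory conjectures, which are false for general smooth surfaces, hold for smooth Lie applicable surfaces. For Ω-surfaces the sharp index bound is 1/2. A Lie applicable sphere with fewer than four umbilics is a channel surface with exactly two.

## 1. Introduction

### Setting

Everything is $C^\infty$ unless stated otherwise. We identify $\wedge^2\mathbb R^{n+2,2}$ with $\mathfrak o(n+2,2)$ by $(a\wedge b)c=(a,c)b-(b,c)a$.

A *Legendre immersion* of an $n$-manifold $\Sigma$, $n\ge2$, is a null rank 2 subbundle $f\subset\Sigma\times\mathbb R^{n+2,2}$ with two properties. Derivatives of sections of $f$ lie in $f^\perp$, and no $X\neq0$ has $d_X\sigma\in f$ for all $\sigma\in\Gamma f$.

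A *potential* is a form $\eta\in\Omega^1(f\wedge f^\perp)$ with $d\eta=[\eta\wedge\eta]=0$. Its *quadratic differential* is
$$q(X,Y)=\operatorname{tr}\big(f\ni\sigma\mapsto\eta(X)d_Y\sigma\big).$$
It is unchanged by the gauge transformations $\eta\mapsto\eta+d\tau$, $\tau\in\Gamma(\wedge^2f)$. Following [BP], $f$ is *Lie applicable* if it has a potential with $q\ne0$ on a dense set. For $n=2$ it is then an *Ω-surface* if $\det q\neq0$ on a dense set, and an *Ω₀-surface* if $\det q\equiv0$.

A *frame* consists of constant vectors $\mathfrak q,\mathfrak p$ and local sections $\mathfrak f,\mathfrak t$ of $f$ such that
$$(\mathfrak f,\mathfrak q)=(\mathfrak t,\mathfrak p)=-1,\qquad(\mathfrak f,\mathfrak p)=(\mathfrak t,\mathfrak q)=0,\qquad g:=(d\mathfrak f,d\mathfrak f)>0 .$$
Frames exist near every point, since each point has at most $n$ curvature spheres [Pi].

We have $d\mathfrak t=-d\mathfrak f\circ S$ for a $g$-symmetric $S$ with eigenvalues $\kappa_i$. The curvature spheres are $\langle\mathfrak t+\kappa_i\mathfrak f\rangle$, and the *umbilics* are the points where the trace-free part $S^\circ$ vanishes. For a hypersurface in a space form, the point and tangent plane lifts form a frame, $g$ is the induced metric and $S$ is the shape operator.

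For $n=2$, in curvature line coordinates with $g=E\,du^2+G\,dv^2$, put
$$D=\kappa_1-\kappa_2,\qquad \beta=-\sqrt{E/G}\,\frac{\kappa_{1,u}}D,\qquad\gamma=\sqrt{G/E}\,\frac{\kappa_{2,v}}D .$$
A *channel surface* is one on which a curvature sphere is constant along its own curvature lines. After relabelling, this means $\gamma=0$.

### Previous results

Pember [P, §§3.1–3.2] proved that Lie applicability is equivalent to Demoulin's equation, provided that $f$ is umbilic-free and $q$ has constant signature. He notes that a global theory requires weakening the second assumption.

Away from umbilics, the linear form (1) of that equation is the linearisation of the Gauss–Codazzi equations in Ferapontov [F]. Musso and Nicolodi [MN] give a criterion for umbilic-free surfaces with $\beta\gamma\ne0$. Burstall and Pember [BP] relate Lie applicability to curved flats in all dimensions. Pember and Szewieczek [PS] show that channel surfaces are Ω₀-surfaces.

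The Loewner conjecture asserts that an isolated umbilic has index at most 1. For analytic surfaces this bound goes back to Hamburger [Ha]. If the curvature lines are the trajectories of a holomorphic quadratic differential, as on globally isothermic surfaces, Hopf's argument [Ho] gives index at most 0.

For general smooth surfaces there is no bound. After an announcement by Alpöge, who credits J.-P. Smith, Ando and Umehara [AU] constructed umbilics of every index $1+k/2$, and a convex sphere with a single umbilic. I know of no earlier index bound for smooth Lie applicable surfaces.

### New results

**Theorem A.** *Let $n=2$ and let the umbilics be nowhere dense. A smooth symmetric 2-tensor $q$ on $\Sigma$ is the quadratic differential of a potential on $\Sigma$ if and only if:*

(i) *away from the umbilics, in curvature line coordinates, $q=U(u)\,du^2+V(v)\,dv^2$ and*
$$U'\gamma+2U\gamma_u+V'\beta+2V\beta_v=0;\tag{1}$$

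(ii) *near each umbilic, in some (equivalently, every) frame, the tensor $D^{-2}(\operatorname{tr}_gq)\,S^\circ$ extends smoothly across the umbilic set.*

*The potential is unique up to gauge.*

Replacing $(U,V)$ by $(-\epsilon^2U^2,V^2)$ turns (1) into Demoulin's equation, so Theorem A contains Pember's theorem. Condition (ii) is the new obstruction, and it is not automatic. On a cylinder with $g=du^2+dv^2$, $\kappa_1=u$ and $\kappa_2=0$, the tensor $q=du^2$ satisfies (i) but not (ii).

**Theorem B.** *Let $p$ be an isolated umbilic of a smooth Lie applicable surface.*

(a) *The index of $p$ is at most $1$. If it equals $1$, then a punctured neighbourhood of $p$ is a channel surface foliated by closed curvature lines, and $\det q=0$ there.*

(b) *On an Ω-surface the index is at most $1/2$.*

(c) *Every number in $\frac12\mathbb Z$ that is at most $1/2$ occurs as an index on an analytic Ω-surface. Index $1$ occurs on an analytic Ω₀-surface.*

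**Theorem C.** *Let $\Sigma$ be the 2-sphere.*

(a) *If $f$ is Lie applicable, then either it has at least four umbilics, or it has exactly two and is a channel surface with $\det q\equiv 0$.*

(b) *Let $f$ be analytic and not totally umbilic. Then $f$ is an Ω₀-surface with an analytic potential if and only if it is an analytic channel surface. The latter means that $f$ contains an analytic line bundle $s$ whose differential, as a map to projective space, has rank at most $1$.*

**Theorem D.** *Let $n\ge3$.*

(a) *The quadratic differential of any potential vanishes at every point with five or more distinct curvature spheres. Five cannot be replaced by four.*

(b) *Suppose that there are $n$ distinct curvature spheres everywhere, and let $q$ be a symmetric 2-tensor that is non-zero on a dense set. Then $q$ comes from a potential if and only if there are local curvature line coordinates with $q=\sum U_i(u_i)\,du_i^2$ such that the functions $q_i=U_i/g_{ii}$ satisfy the Guichard-type relation*
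$$q_i(\kappa_j-\kappa_k)^2+q_j(\kappa_k-\kappa_i)^2+q_k(\kappa_i-\kappa_j)^2=0\qquad(i,j,k\text{ distinct}).\tag{2}$$

I do not know whether Ω-spheres exist. Theorem B(c) shows that Hopf's local argument cannot exclude them.

## 2. Potentials in a frame

The following computation extends the one used for associate surfaces in [P, §5].

Fix a frame. Then $d\mathfrak f$ identifies $T\Sigma$ with $W=\langle\mathfrak f,\mathfrak t,\mathfrak q,\mathfrak p\rangle^\perp$. Let $\hat{\mathfrak f},\hat{\mathfrak t}\in W^\perp$ be the vectors orthogonal to $\mathfrak q,\mathfrak p$ with $(\hat{\mathfrak f},\mathfrak f)=-1$, $(\hat{\mathfrak t},\mathfrak t)=1$ and $(\hat{\mathfrak f},\mathfrak t)=(\hat{\mathfrak t},\mathfrak f)=0$. Then $\mathfrak f,\mathfrak t,\hat{\mathfrak f},\hat{\mathfrak t}$ is a basis of $W^\perp$, and
$$d_X(d\mathfrak f(Y))=d\mathfrak f(\nabla_XY)+g(X,Y)\hat{\mathfrak f}+g(SX,Y)\hat{\mathfrak t},$$
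where $\nabla$ is the Levi-Civita connection of $g$. The identity $d^2\mathfrak t=0$ gives $d^\nabla S=0$.

Every $\eta\in\Omega^1(f\wedge f^\perp)$ is uniquely of the form
$$\eta=\mathfrak f\wedge d\mathfrak f\circ A+\mathfrak t\wedge d\mathfrak f\circ B+\omega\,\mathfrak f\wedge\mathfrak t ,$$
with endomorphisms $A,B$ and a 1-form $\omega$. Applying $\eta(X)$ to $d_Y\mathfrak f$ and $d_Y\mathfrak t$ gives
$$q(X,Y)=g(QX,Y),\qquad Q=SB-A .$$
Adding $d(\lambda\,\mathfrak f\wedge\mathfrak t)$ replaces $(A,B,\omega)$ by $(A-\lambda S,\,B-\lambda I,\,\omega+d\lambda)$. So a unique gauge transformation achieves $\operatorname{tr}B=0$. We call this the *normal gauge*.

Write $\kappa_{ij}=\kappa_i-\kappa_j$, and similarly $a_{ij}$, $b_{ij}$ for the eigenvalues $a_i,b_i$ of $A,B$. Let $q_i$ be the eigenvalues of $Q$.

**Lemma 1.** *With no assumption on umbilics, $\eta$ is a potential if and only if:*

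- (L1) *$A,B,S$ are symmetric and commute;*
- (L2) *$q_i+q_j=\kappa_{ij}b_{ij}$ for $i\ne j$, in a common orthonormal eigenbasis;*
- (L3) *$d^\nabla B+\omega\wedge I=0$ and $d^\nabla A+\omega\wedge S=0$;*
- (L4) *$d\omega=0$.*

*Proof.* The components of $d\eta$ along $\mathfrak f\wedge\hat{\mathfrak f}$, $\mathfrak f\wedge\hat{\mathfrak t}$, $\mathfrak t\wedge\hat{\mathfrak f}$, $\mathfrak t\wedge\hat{\mathfrak t}$ vanish exactly when $A$, $SA$, $B$, $SB$ are symmetric. Also
$$[\eta(X),\eta(Y)]=\big(g(AX,BY)-g(AY,BX)\big)\,\mathfrak f\wedge\mathfrak t .$$
Together these give (L1).

The $\wedge^2W$-component of $d\eta(X,Y)$ is
$$X\wedge AY-Y\wedge AX-SX\wedge BY+SY\wedge BX.$$
It vanishes exactly when $a_i+a_j=\kappa_ib_j+\kappa_jb_i$ for $i\neq j$, which is (L2). The components in $\mathfrak t\wedge W$ and $\mathfrak f\wedge W$ give (L3). The component along $\mathfrak f\wedge\mathfrak t$ is $d\omega$. ∎

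In curvature line coordinates put $m_{ij}=\partial_j\log\sqrt{g_{ii}}$ and $\omega=\sum\omega_j\,du_j$. The equation $d^\nabla S=0$ and the first equation of (L3) read
$$\partial_j\kappa_i=-m_{ij}\kappa_{ij},\qquad \omega_j=-\partial_jb_i-m_{ij}b_{ij}\qquad(i\ne j).\tag{3}$$
The second equation of (L3) reads $\partial_ja_i+m_{ij}a_{ij}+\kappa_i\omega_j=0$. Given (3) and (L2), its left side equals $-(\partial_jq_i+2m_{ij}q_i)$. It is therefore equivalent to
$$\partial_j(g_{ii}q_i)=0\quad(i\neq j),\qquad\text{that is,}\qquad q=\sum U_i(u_i)\,du_i^2.\tag{4}$$

**Lemma 2.** *Suppose that the $\kappa_i$ are distinct on a dense set. Then $q$ determines a potential up to a unique gauge transformation. If $q$ comes from a potential locally, it does so globally.*

*Proof.* In the normal gauge, (L1) and (L2) determine $B$ on a dense set, hence everywhere. Then $A=SB-Q$, and (L3) determines $\omega$.

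Local potentials $\eta_\alpha$ for $q$ thus satisfy $\eta_\alpha-\eta_{\alpha'}=d\tau_{\alpha\alpha'}$. By uniqueness, the $\tau_{\alpha\alpha'}$ form a cocycle. For a partition of unity $(\rho_\alpha)$, the potentials $\eta_\alpha-d\sum_{\alpha'}\rho_{\alpha'}\tau_{\alpha\alpha'}$ agree on overlaps. ∎

## 3. Proof of Theorem A

Work in the normal gauge. For a symmetric trace-free $B$ in dimension two, the first equation of (L3) says that $\omega=\operatorname{div}B$.

Away from umbilics, (L1) and (L2) say that $Q$ is diagonal and
$$B=\operatorname{diag}(b,-b),\qquad 2b=\frac{q_1+q_2}D .$$
Equivalently, $B=D^{-2}(\operatorname{tr}_gq)S^\circ$. Put $m=E_v/2E$ and $\tilde m=G_u/2G$. By (3),
$$\omega=(b_u+2\tilde mb)\,du-(b_v+2mb)\,dv.\tag{5}$$
By (4), the rest of (L3) says that $q=U(u)du^2+V(v)dv^2$. Condition (L4) becomes
$$Lb:=b_{uv}+(mb)_u+(\tilde mb)_v=0,\qquad 2b=\frac U{ED}+\frac V{GD}.$$

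Let $c=U/(ED)$ and $\ell=\kappa_{2,v}/D$. Then $D_v=-(m+\ell)D$, so
$$c_v=(\ell-m)c.\tag{6}$$
Hence $Lc=(\ell c)_u+(\tilde m_v+\tilde m\ell-\tilde mm)c$.

Since $\kappa_{2,u}=\tilde mD$, we have $(\tilde mD)_v=(\ell D)_u$. This gives $\tilde m_v-\tilde mm=\tilde m\ell+(\ell D)_u/D$. Therefore
$$D\,Lc=\ell\,(U/E)_u+2(U/E)(\ell_u+\tilde m\ell)=\frac{U'\gamma+2U\gamma_u}{\sqrt{EG}} .$$
Interchanging the two directions gives
$$D\,L\Big(\frac V{GD}\Big)=\frac{V'\beta+2V\beta_v}{\sqrt{EG}}.$$
So (L4) is equivalent to (1).

If $q$ comes from a potential, this proves (i). It also proves (ii) in every frame, since $B$ is smooth.

Conversely, assume (i) and (ii). Let $B$ be the smooth extension of the tensor in (ii), and put $A=SB-Q$ and $\omega=\operatorname{div}B$. The resulting smooth form $\eta$ is a potential on the dense set of non-umbilic points, hence on the whole domain of the frame. Lemma 2 completes the proof. ∎

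We record that $\gamma^2$ does not depend on the frame. The curvature sphere lifts
$$\sigma_1=\frac{\mathfrak t+\kappa_1\mathfrak f}{D\sqrt G},\qquad \sigma_2=\frac{\mathfrak t+\kappa_2\mathfrak f}{D\sqrt E}$$
are determined up to sign by $(\sigma_{1,v},\sigma_{1,v})=(\sigma_{2,u},\sigma_{2,u})=1$, and they satisfy $\sigma_{2,v}=\gamma\sigma_1$.

## 4. The index of an umbilic

For later use we allow more than an isolated umbilic. Throughout this section we assume:

> **(H)** $\Delta$ is an open disc, $p\in\Delta$, and $f$ is Lie applicable on $\Delta$ with nowhere dense umbilics. The principal line fields extend to smooth line fields $T_1,T_2$ on $\Delta^*=\Delta\setminus\{p\}$.

Let $\mathcal F_1,\mathcal F_2$ be the corresponding foliations, and let $\iota$ be their index at $p$. We use local coordinates with $\partial_u\in T_1$ and $\partial_v\in T_2$. By continuity, $q=U(u)du^2+V(v)dv^2$ in all such coordinates.

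Angles are measured in a metric on $\Delta$ with $T_1\perp T_2$, obtained by patching the metrics of frames. Every statement below also holds with the foliations interchanged.

Both line fields become orientable on the double cover of $\Delta^*$, which is again a punctured disc. The Poincaré–Bendixson theorem therefore gives:

**(PB)** A half-leaf that stays in a compact subset of $\Delta^*$ accumulates on a closed leaf of the same foliation.

### Transverse densities

A *bounded transverse density* for $\mathcal F_1$ is a density on $\Delta^*$ that is locally $w(v)|dv|$, with $w\ge0$ continuous, and is at most a constant times arc length near $p$. Since $q$ is smooth at $p$, the density $|V|^{1/2}|dv|$ is an example. Likewise $|U|^{1/2}|du|$ is one for $\mathcal F_2$.

**Lemma 3.** *A bounded transverse density for $\mathcal F_1$ vanishes*

(a) *on any open set such that every $\mathcal F_1$-leaf meeting it accumulates at $p$;*

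(b) *on a neighbourhood of any closed $\mathcal F_2$-leaf.*

*Proof.* On the double cover, orient $T_2$ and let $v$ increase along it. Then $\theta=w(v)\,dv$ is a well-defined, continuous, locally exact form. It is bounded near the puncture, so its period on a circle of radius $\varepsilon$ is $O(\varepsilon)$ and hence zero.

Thus $\theta=dF$, and $F$ has a limit at the puncture because $dF$ is bounded. Since $F$ is constant on $\mathcal F_1$-leaves, it equals this limit on the preimage of the set in (a). So $\theta=0$ there.

Along a lift of a closed $\mathcal F_2$-leaf, $\theta$ is non-negative and has integral zero. So $w=0$ on the leaf. As $w$ depends only on $v$, it also vanishes nearby. ∎

### Polygons

We count corners, as in the theory of holomorphic quadratic differentials. A *polygon* is a simple closed curve in $\Delta^*$ made of finitely many arcs of leaves. Let $N_+$ be the number of its convex corners (interior angle $\pi/2$) and $N_-$ the number of its reflex corners (interior angle $3\pi/2$). The sides alternate between the foliations, so $N_++N_-$ is even. The theorem of turning tangents gives
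$$1-\frac{N_+-N_-}4=\begin{cases}\iota&\text{if the polygon encloses }p,\\0&\text{otherwise.}\end{cases}\tag{7}$$
In particular, a closed leaf encloses $p$, and its existence forces $\iota=1$.

Polygons enclosing $p$ exist. Using coordinate rectangles, deform a circle about $p$ into a closed path made of finitely many leaf arcs. Its image is a finite graph. Some simple cycle of this graph has non-zero winding number about $p$, and that cycle is a polygon.

**Proposition 4.** *If neither foliation has a closed leaf, then $\iota\le1/2$.*

*Proof.* Among the polygons enclosing $p$, choose $P$ with $N_-$ minimal. Suppose that it has a reflex corner $z$. Prolong either side at $z$ along its leaf into the interior of $P$.

We claim that the prolongation never meets $P$ again. Otherwise, let $z'$ be the first point where it does. Then $z'\ne z$, since the leaf is not closed. The chord $zz'$ divides $P$ into two polygons, one of which encloses $p$. At $z$ and at $z'$ it divides an angle of at most $3\pi/2$ into two positive multiples of $\pi/2$. So neither point is a reflex corner of the new polygon. This contradicts minimality.

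The prolongation therefore stays inside $P$. By (PB), it accumulates at $p$.

Now move the $\mathcal F_1$-side at $z$ onto any nearby $\mathcal F_1$-leaf, lengthening or shortening the adjacent sides. This can be done inside a thin coordinate rectangle around that side. The new polygon encloses $p$ and has the same angles, so it is again minimal. Hence every $\mathcal F_1$-leaf passing near $z$ accumulates at $p$.

Moving the other side gives the same conclusion for $\mathcal F_2$. By Lemma 3(a), $U=V=0$ near $z$, contradicting (H).

Thus $N_-=0$. Since $P$ is not a closed leaf, $N_+\ge2$, and (7) gives $\iota\le1/2$. ∎

### Closed leaves

**Proposition 5.** *Let $C$ be a closed $\mathcal F_2$-leaf. On some open punctured disc about $p$ containing $C$, all $\mathcal F_2$-leaves are closed, $V=0$, and $\gamma=0$ away from umbilics.*

*Proof.* Let $O_i$ be the union of the closed $\mathcal F_i$-leaves.

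*Step 1: the $O_i$ are open and disjoint.* Near a closed $\mathcal F_2$-leaf we have $V=0$ by Lemma 3(b), so $U\ne0$ on a dense set there. On a short transversal, the measure $|U|^{1/2}|du|$ thus gives positive mass to every interval. The return map preserves this measure and the orientation, and it has a fixed point. It is therefore the identity.

So $O_2$ is open, and likewise $O_1$. They are disjoint because $q$ would vanish on their intersection.

Replacing $C$ by a closed leaf slightly outside it, it now suffices to treat the punctured disc $\Delta'$ inside $C$.

*Step 2: $\Delta'\subset O_2$.* Let $z_k\in O_2$ converge to $z\in\Delta'$. Since $\iota=1$, Proposition 4 applied to a small disc about $p$ gives a closed leaf $C'$, of one of the foliations, with $z$ strictly between $C'$ and $C$.

For large $k$, the closed leaf through $z_k$ meets neither $C$ nor $C'$. If $C'$ is an $\mathcal F_1$-leaf, this uses Step 1. By continuous dependence, the $\mathcal F_2$-leaf through $z$ stays in the compact annulus between $C'$ and $C$. By (PB) it meets the open set $O_2$, so it is closed.

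Thus $O_2\cap\Delta'$ is non-empty, open and closed in $\Delta'$. Hence $\Delta'\subset O_2$, and $V=0$ on $\Delta'$.

*Step 3: $\gamma=0$.* With $V=0$, equation (1) gives $(U\gamma^2)_u=0$.

Use a frame and the normal gauge. Now $2b=c$, so (5) and (6) give $b_v-\omega(\partial_v)=2\ell b$. With unit vectors $e_i\in T_i$, it follows that
$$U\gamma^2\,dv^4=\big(e_2b-\omega(e_2)\big)\,(e_2\kappa_2)\,(\sqrt G\,dv)^4 .\tag{8}$$
The left side is independent of the frame, and the right side is independent of the coordinates. Moreover,
$$e_2b=g((\nabla_{e_2}B)e_1,e_1),\qquad e_2\kappa_2=g((\nabla_{e_2}S)e_2,e_2).$$
The tensors $B$, $S$ and $\omega$ are smooth across the umbilics and at $p$. So (8) extends smoothly over $\Delta'$ and is bounded near $p$.

Hence $|U\gamma^2|^{1/4}|dv|$ is a bounded transverse density for $\mathcal F_1$ on $\Delta'$. It vanishes by Lemma 3(b) and Step 2. Since $U\neq0$ on a dense set, $\gamma=0$. ∎

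Propositions 4 and 5, together with (7), prove Theorem B(a) and (b).

## 5. Examples: proof of Theorem B(c)

Write $\mathbb R^{n+2,2}$ as the orthogonal sum $\mathbb R^n\oplus\langle o_1,\mathfrak q\rangle\oplus\langle o_2,\mathfrak p\rangle$, where the four named vectors are null and $(o_1,\mathfrak q)=(o_2,\mathfrak p)=-1$. For a function $h(z)$ on $\mathbb R^n$, put
$$\mathfrak f=o_1+z+\tfrac12|z|^2\mathfrak q-h\,\mathfrak p,\qquad
\mathfrak t=o_2-\nabla h+(h-z\cdot\nabla h)\mathfrak q+\tfrac12|\nabla h|^2\mathfrak p .$$
This is a frame of a Legendre immersion with $g$ Euclidean and $S=\operatorname{Hess}h$. Like every Legendre immersion, it is locally Lie equivalent to the lift of an immersed Euclidean hypersurface [Pi].

Let $n=2$ and $z=(x,y)$. Take $A=\operatorname{Hess}\phi$, $B=\operatorname{Hess}\psi$ and $\omega=0$. By Lemma 1, we obtain a potential exactly when the three Hessians commute and
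$$\phi_{xx}+\phi_{yy}=h_{xx}\psi_{yy}-2h_{xy}\psi_{xy}+h_{yy}\psi_{xx}.\tag{9}$$
The index of an isolated umbilic is half the degree of $(h_{xx}-h_{yy},\,2h_{xy})$.

**Index $1/2$.** Take
$$h=\frac{7x^3+3xy^2}6,\qquad\psi=\frac{13x^4+6x^2y^2+y^4}{12},\qquad\phi=\frac{57x^5+30x^3y^2+5xy^4}{60}.$$
Then
$$S=\begin{pmatrix}7x&y\\y&x\end{pmatrix},\quad
B=\begin{pmatrix}13x^2+y^2&2xy\\2xy&x^2+y^2\end{pmatrix},\quad
A=\begin{pmatrix}19x^3+3xy^2&3x^2y+\frac13y^3\\3x^2y+\frac13y^3&x^3+xy^2\end{pmatrix}.$$
These commute, because $B^\circ=2x\,S^\circ$ and $A^\circ=(3x^2+\frac13y^2)S^\circ$. Both sides of (9) equal $20x^3+4xy^2$. Finally,
$$Q=\begin{pmatrix}72x^3+6xy^2&12x^2y+\frac23y^3\\12x^2y+\frac23y^3&2xy^2\end{pmatrix},\qquad\det Q=-\tfrac49\,y^4(9x^2+y^2).$$
So this is an Ω-surface. Since $(h_{xx}-h_{yy},2h_{xy})=(6x,2y)$, the origin is an isolated umbilic of index $1/2$.

**Index $0$.** Take $h=x^4-y^4$, $\psi=0$ and $\phi=x^2-y^2$. Then $\det Q=-4$.

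**Index $-k/2$, $k\geq1$.** Take $h=\phi=\operatorname{Re}(x+iy)^{k+2}$ and $\psi=0$. Then $Q=-S$ is non-degenerate away from the origin.

**Index $1$.** Take $h=\psi=|z|^4$ and $\phi=\frac83|z|^6$. Then $Q$ has eigenvalues $64|z|^4$ and $0$. ∎

## 6. Spheres: proof of Theorem C

**Lemma 6.** *Let $p'$ be an isolated umbilic, and let $K$ be a sufficiently small closed disc centred at $p'$. There is a neighbourhood $N$ of $p'$ with the following property: no $\mathcal F_2$-arc near which $\gamma\equiv0$ joins $N$ to $\partial K$.*

*Proof.* Choose $K$ inside the domain of a frame and containing no other umbilic. Since $g>0$, we may also assume that
$$(\mathfrak f(z),\mathfrak f(z'))=-\tfrac12\big(\mathfrak f(z)-\mathfrak f(z'),\,\mathfrak f(z)-\mathfrak f(z')\big)\neq0$$
for distinct $z,z'\in K$. The values of $\mathfrak f$ at any three distinct points of $K$ then have non-zero Gram determinant, so they are linearly independent.

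Consider an arc in $K$ near which $\gamma\equiv 0$. In a coordinate rectangle around it, $\sigma=\mathfrak t+\kappa_2\mathfrak f$ depends only on $u$, and $\sigma'=-D\,\mathfrak f_u+\kappa_{2,u}\mathfrak f$. So along the arc, $\mathfrak f$ lies in the fixed 3-dimensional space $\langle\sigma,\sigma',\mathfrak p\rangle^\perp$.

Also $(\mathfrak f,\sigma'')=DE$ and $(\sigma',\sigma')=D^2E$. Hence, along the arc,
$$\frac1D=\frac{(\mathfrak f,\sigma'')}{(\sigma',\sigma')}$$
is a fixed linear function of $\mathfrak f$.

Suppose that such arcs join points $z_k\to p'$ to $\partial K$. Fix three distinct circles in $K$ centred at $p'$, and choose a point $z_k^j$ of the $k$-th arc on the $j$-th circle. After passing to a subsequence, the $\mathfrak f(z_k^j)$ converge to three independent vectors.

Therefore $\mathfrak f(z_k)=\sum_jc_{kj}\,\mathfrak f(z_k^j)$ with bounded coefficients. It follows that
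$$\frac1{D(z_k)}=\sum_j\frac{c_{kj}}{D(z^j_k)}$$
is bounded. This contradicts $D(z_k)\to0$. ∎

**Proof of (a).** We may assume that the umbilic set $Z$ is finite. The indices sum to 2. By Theorem B, either $|Z|\ge4$ or some $p\in Z$ has index 1. Assume the latter.

Near each umbilic, the two principal line fields are distinguished by the order of the eigenvalues of $S$. Small loops about the umbilics generate $H_1(\Sigma\setminus Z)$. So the foliations $\mathcal F_1,\mathcal F_2$ are globally defined on $\Sigma\setminus Z$. Label them so that the closed leaves near $p$ belong to $\mathcal F_2$.

Call a closed $\mathcal F_2$-leaf *good* if it separates $p$ from $Z\setminus\{p\}$. Let $O$ be the union of the good leaves. By Proposition 5, $O$ is non-empty and open, and $V=\gamma=0$ on $O$. We show that $O$ is closed in $\Sigma\setminus Z$.

Let $C_k$ be good leaves through points $z_k\to z\notin Z$. Apply Lemma 6 at each umbilic, with discs that miss $z$. It shows that the $C_k$ stay in a compact subset of $\Sigma\setminus Z$.

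On the punctured disc about $p$ bounded by $C_k$, the field $T_1$ is orientable, and we can orient it inward along all of $C_k$. So no $\mathcal F_1$-arc inside this disc has both ends on $C_k$. Hence every $\mathcal F_1$-arc meets $C_k$ at most twice, and $C_k$ passes through each coordinate rectangle at most twice. Covering the compact set by finitely many rectangles, we see that the lengths of the $C_k$ are bounded.

A subsequence of their unit-speed parametrisations therefore converges to a periodic parametrisation of the leaf $C$ through $z$. For large $k$ in this subsequence, $C_k$ lies in an umbilic-free annular neighbourhood of $C$. It is not contractible there, since it separates umbilics. Thus $C$ separates $Z$ in the same way as $C_k$, so $z\in O$.

By connectedness, $O=\Sigma\setminus Z$. So $f$ is a channel surface and $\det q\equiv0$. By Lemma 6, every sufficiently small disc about an umbilic contains a closed leaf. Each umbilic therefore has index 1, and there are exactly two. ∎

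**Proof of (b).** Let $q\not\equiv0$ be analytic with $\det q\equiv0$. At an umbilic, (L2) gives $\operatorname{tr}Q=0$ and hence $q=0$. So the umbilics are nowhere dense.

The ring of analytic germs is factorial. Hence locally $q=\rho\,\theta^2$, where $\theta$ is an analytic 1-form with coprime coefficients, and so with isolated zeros. The principal line field $T_2=\ker q$ thus extends to the complement of a finite set, with integer indices. Its orthogonal complement $T_1$ extends with it.

By the Poincaré–Hopf theorem, some index is at least 1. Hypothesis (H) holds near that point. Propositions 4 and 5 give an open set on which the curvature sphere belonging to $\ker q$ is constant along $\ker q$.

Locally, $T_2$ is spanned by an analytic vector field $Y$ with coprime components. Since $SY$ is analytic and parallel to $Y$, coprimality gives $SY=\kappa_2Y$ with $\kappa_2$ analytic. So $s=\langle\mathfrak t+\kappa_2\mathfrak f\rangle$ extends analytically to all of $\Sigma$. Its differential has rank at most 1 on an open set, hence everywhere.

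Conversely (compare [PS]), given $s$, let $\sigma$ be a lift of unit length for a fixed Euclidean norm on $\mathbb R^6$. Then $d\sigma$ has rank at most 1, so $\eta=\sigma\wedge d\sigma$ is an analytic potential. Its quadratic differential $-(d\sigma,d\sigma)$ is degenerate and vanishes only at umbilics. ∎

## 7. Hypersurfaces: proof of Theorem D

For distinct $\kappa_i,\kappa_j,\kappa_k$, clearing denominators shows that (2) is equivalent to
$$\frac{q_i+q_j}{\kappa_{ij}}+\frac{q_j+q_k}{\kappa_{jk}}+\frac{q_k+q_i}{\kappa_{ki}}=0.\tag{10}$$
By (L2), every potential satisfies this.

**Proof of (a).** Let $\kappa_1,\dots,\kappa_4$ be distinct. Then $q_i=\prod_{j\le4,\,j\ne i}\kappa_{ij}$ solves the four equations (2), because
$$\kappa_{14}\kappa_{23}+\kappa_{24}\kappa_{31}+\kappa_{34}\kappa_{12}=0.$$
Every solution is a multiple of this one. Indeed, if $q_4=0$, then the three numbers $q_i/\kappa_{i4}^2$, $i\le3$, have pairwise sums zero, so they all vanish.

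Now let $\kappa_1,\dots,\kappa_5$ be distinct and suppose that $q_1\neq0$. Then
$$\frac{q_2}{q_1}=-\frac{\kappa_{23}\kappa_{24}}{\kappa_{13}\kappa_{14}}=-\frac{\kappa_{23}\kappa_{25}}{\kappa_{13}\kappa_{15}} .$$
This forces $\kappa_4=\kappa_5$, a contradiction. Any vector of the common eigenbasis can be labelled first, so $q=0$.

For sharpness, take $n=4$ and $h=\frac12\sum\kappa_iz_i^2$ in §5, with distinct constants $\kappa_i$. Let the $q_i$ be the products above. By (10) there are constants $b_i$ satisfying (L2). With $A=SB-Q$ and $\omega=0$, Lemma 1 gives a potential.

**Proof of (b), necessity.** In view of (4) and (10), we need only find curvature line coordinates. Let $(e_i)$ be an orthonormal eigenframe. For distinct $i,j,k$, the equation $d^\nabla S=0$ and (L3) give
$$(c_j-c_k)\,g(\nabla_{e_i}e_j,e_k)=(c_i-c_k)\,g(\nabla_{e_j}e_i,e_k)\qquad\text{for }c=\kappa,a,b.$$

Suppose that $g([e_i,e_j],e_k)\ne0$ at some point. Then there are affine functions $a,b$ of one variable with $a_l=a(\kappa_l)$ and $b_l=b(\kappa_l)$ at that point, for $l=i,j,k$. By (L2), the affine function
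$$r\mapsto\kappa_i\,b(r)+r\,b_i-a_i-a(r)$$
vanishes at $\kappa_j$ and $\kappa_k$. So its value $2q_i$ at $\kappa_i$ also vanishes. Likewise $q_j=q_k=0$, and then (2) gives $q=0$ at the point.

Since $q\neq0$ on a dense set, $g([e_i,e_j],e_k)\equiv0$. Each distribution $e_k^\perp$ is therefore integrable, which gives the coordinates.

**Proof of (b), sufficiency.** By (10) there are functions $b_i$ with $\sum b_i=0$ satisfying (L2). Put $B=\operatorname{diag}(b_i)$ and $A=SB-Q$. For distinct $i,j,k$, (L2) gives
$$2q_i=\kappa_{ij}b_{ik}+\kappa_{ik}b_{ij}.$$
Differentiate $\kappa_{ij}b_{ij}=q_i+q_j$ with respect to $u_k$, using (4) and the first equation of (3):
$$\begin{aligned}\kappa_{ij}\,\partial_kb_{ij}&=-2m_{ik}q_i-2m_{jk}q_j+b_{ij}(m_{ik}\kappa_{ik}-m_{jk}\kappa_{jk})\\&=\kappa_{ij}(m_{jk}b_{jk}-m_{ik}b_{ik}).\end{aligned}$$
Hence $\omega_k:=-\partial_kb_i-m_{ik}b_{ik}$ is independent of the choice of $i\ne k$. With this $\omega$, conditions (L1)–(L3) hold.

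The proof of Lemma 1 now gives $d\eta=d\omega\,\mathfrak f\wedge\mathfrak t$. Apply $d$ and take the $\mathfrak t\wedge W$-component. This yields $d\omega\wedge du_k=0$ for every $k$. Since $n\ge3$, we conclude that $d\omega=0$. So $\eta$ is a local potential, and Lemma 2 gives a global one. ∎

## References

- [AU] N. Ando and M. Umehara, *A simple construction of smooth counterexamples to the Loewner and Carathéodory conjectures*, arXiv:2610.34036.
- [BP] F. Burstall and M. Pember, *Lie applicable surfaces and curved flats*, arXiv:2007.11947.
- [F] E. V. Ferapontov, *The analogue of Wilczynski's projective frame in Lie sphere geometry: Lie-applicable surfaces and commuting Schrödinger operators with magnetic fields*, arXiv:math/0104034.
- [Ha] H. Hamburger, *Beweis einer Carathéodoryschen Vermutung I–III*, Ann. of Math. 41 (1940) and Acta Math. 73 (1941).
- [Ho] H. Hopf, *Differential Geometry in the Large*, Lecture Notes in Math. 1000, Springer, 1983.
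- [MN] E. Musso and L. Nicolodi, *Deformation and applicability of surfaces in Lie sphere geometry*, Tohoku Math. J. 58 (2006), 161–187.
- [P] M. Pember, *Lie applicable surfaces*, Comm. Anal. Geom. 28 (2020), 1407–1450; arXiv:1606.07205.
- [PS] M. Pember and G. Szewieczek, *Channel surfaces in Lie sphere geometry*, arXiv:1709.02224.
- [Pi] U. Pinkall, *Dupin hypersurfaces*, Math. Ann. 270 (1985), 427–440.
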